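\documentclass[aps,amsfonts,amssymb,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand\head[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand\ihead[1]{\par\medskip\noindent{\it #1}\ }
\newcommand\done{\hfill$\square$\par\medskip}

\begin{document}

\title{A dessin knows more than the branch cuts:
inequivalent Weierstrass models with the same 7-brane monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dessin on the base of an elliptic fibration over $\PP^1$ has been
proposed as a substitute for the description of 7-branes by branch cuts
and monodromy matrices. We show that it carries strictly more
information, even up to deformations that preserve the Kodaira fibers.
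The elliptic K3 surfaces with fibers $2I_3+2IV+2III+2II$ form exactly two
deformation classes, which we give by equations, and the two have the
same $SL(2,\ZZ)$ monodromy. For Euler number $12\chi$ we construct at
least ${\rm const}\cdot4^\chi\chi^{-3/2}$ classes with a common
monodromy, and we prove that the growth cannot be faster than
exponential. Each of these classes has only one modulus. This is sharp:
a rigid model, with fibers of any type, is determined by its monodromy.
\end{abstract}

\maketitle

\section{Introduction}

F-theory \cite{Vafa} encodes a configuration of 7-branes in an elliptic
fibration. In practice one often replaces the fibration by a small amount
of algebraic data. One draws a cut from each stack of branes and lists the
$SL(2,\ZZ)$ monodromies across the cuts. The {\bf ABC} description and the
theory of string junctions are built on such lists \cite{GHZ,DHIZ}.

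Fukuchi, Kan, Mizoguchi and Tashiro \cite{FKMT} proposed a description
without cuts (see also \cite{Tani,More}). They draw the walls on which the
$J$-function is real, obtaining a triangulated dessin d'enfant, and they
show that the monodromy along any path can be read off, up to sign, from
the walls it crosses. It is then natural to ask for the converse. Can the
dessin, and with it the model, be recovered from the monodromy, at least
up to deformation?

Earlier results point to a positive answer. If all singular fibers are of
type $I_1$, the models of a given Euler number form one connected family,
and by the theorem of Moishezon and Livn\'e there is also only one
possible monodromy \cite{Moishezon}. For general fibers, deformation
classes are described by dessins up to certain moves, following Orevkov
\cite{Orevkov} and Degtyarev \cite{Deg09}. Degtyarev constructed
exponentially many classes with the same list of fibers \cite{Deg09}, and
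later showed that the members of such a collection are told apart by their
monodromy groups \cite{Deg11}. He proved, more generally, that an extremal
elliptic surface with fibers $I_n$, $I_n^*$ is determined by its monodromy.
His method identifies the dessin with the monodromy group. It extends to
wider classes of surfaces, but the identification assumes that there is no
fiber of type $II^*$ \cite{Deg11}.

In this paper we show that the answer is negative in general, and we
measure by how much. Our results are the following.
\begin{itemize}
\item A rigid model is determined by its monodromy, whatever its fibers
(Theorem 1). This includes the extremal surfaces with $II^*$ fibers.
\item The converse fails for K3 surfaces. There are two deformation classes
of eight-dimensional F-theory backgrounds with the same monodromy
(Theorem 2).
\item It fails exponentially for families with a single modulus
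(Theorem 3). If $N(\chi)$ is the largest number of deformation classes of
Euler number $12\chi$ with a common monodromy, then
\begin{equation}
c\,4^\chi\chi^{-3/2}\ \le\ N(\chi)\ \le\ C^\chi
\label{growth}
\end{equation}
for absolute constants $c,C>0$.
\end{itemize}
Unlike the surfaces of \cite{Deg11}, those of Theorems 2 and 3 cannot be
separated by any quantity computed from the cuts. We know of no earlier
example of this kind among Weierstrass models over $\PP^1$.

The plan is as follows. Section II sets up the problem. Section III treats
rigid models. Section IV develops the rules for rearranging monodromies.
Section V gives the K3 example, the general construction and the proof of
(\ref{growth}). Section VI contains our conclusions. The facts we need about
Kodaira fibers are tabulated in the Appendix.

\section{When do two models have the same monodromy?}

By a {\em model} we mean a minimal Weierstrass equation
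\begin{equation}
y^2=x^3+fx+g,\qquad \Delta=4f^3+27g^2\not\equiv0,
\end{equation}
where $f$ and $g$ are sections of ${\cal O}(4\chi)$ and ${\cal O}(6\chi)$ over
$\PP^1$. The resolved surface has Euler number $12\chi$. It is rational for
$\chi=1$ and K3 for $\chi=2$. The modulus $\tau$, which takes values in the
upper half plane $\HH$, is fixed by
\begin{equation}
J=\frac{4f^3}{\Delta},\qquad J-1=-\frac{27g^2}{\Delta}.
\label{J}
\end{equation}
The dessin is the preimage of the real $J$-axis. Its black and white
vertices are the zeros of $J$ and of $J-1$. As in \cite{FKMT}, the preimages
of $0<J<1$ are called $S$-walls.

A {\em deformation} is a continuous path $(f_s,g_s)$ along which the singular
fibers move without colliding and keep their Kodaira types. Isomorphic
models are deformation equivalent, since the groups of M\"obius maps and of
rescalings are connected.

Choose a base point and disjoint counterclockwise loops around the singular
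fibers, ordered so that their product is trivial. Their monodromies form a
{\em word}
\begin{equation}
M_1\cdot M_2\cdot\ldots\cdot M_n,\qquad M_1M_2\cdots M_n=1 .
\end{equation}
A dot separates the letters of a word, while juxtaposition is the matrix
product. We write $\pi(X)$ for the product of the letters of a word $X$, and
${}^MX$ for the word in which each letter $L$ is replaced by $MLM^{-1}$.
Changing the loops changes the word by the {\em Hurwitz moves}
\begin{equation}
M\cdot L\ \longleftrightarrow\ MLM^{-1}\cdot M
\end{equation}
on adjacent letters. We write $X\sim Y$ if $X$ and $Y$ are related by such
moves. Two models have {\em the same monodromy} if their words are related by
Hurwitz moves and an overall conjugation. Equivalently, an
orientation-preserving homeomorphism of the bases matches the singular points
and the monodromy representations. A deformation preserves the monodromy.

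We use two known facts.

(K) Let $J$ be a nonconstant rational function, and remove from $\PP^1$ a
finite set containing $J^{-1}\{0,1,\infty\}$. Every lift to $SL(2,\ZZ)$ of the
$PSL(2,\ZZ)$ monodromy of $\tau$ belongs to a model with this $J$, unique up to
isomorphism. The conjugacy class of each letter determines the fiber type
\cite{Kodaira}.

(D) Along a deformation, $J$ varies continuously and has constant degree.
Conversely, consider a continuous family of nonconstant rational functions of
constant degree. If the poles keep their orders, the zeros of $J$ keep their
orders modulo 3, and the zeros of $J-1$ keep their orders modulo 2, then the
family comes from a deformation \cite[Sec.~3]{Deg09}. The stars on the fibers
are simply carried along.

We collect the terminology for later reference.

\medskip\noindent\underline{\em Mini-glossary}\\
{\bf word} An ordered list of monodromy matrices.\\
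{\bf deformation class} A maximal set of models connected by deformations.\\
{\bf rigid model} A model without $I_0^*$ fibers in which $J$ is nonconstant
and has no critical values other than $0,1,\infty$, the zeros of $J$ have order
at most 3, and the zeros of $J-1$ have order at most 2.\\
{\bf extremal model} A model with nonconstant $J$, maximal Picard number and
Mordell--Weil rank zero. These are exactly the rigid models without fibers
$II$, $III$, $IV$ \cite{Nori,Deg11}.

\section{Relation to Grothendieck's dessins: the rigid case}

In \cite{FKMT} the function (\ref{J}) is regarded as a Belyi function. This is
correct for rigid models, but not in general. For a generic model the
Riemann--Hurwitz formula leaves $24\chi-2-8\chi-6\chi=10\chi-2$ further critical
points. We first show that the monodromy is a complete invariant when there
are none.

\head{Theorem 1.}
{\it If a model $X'$ has the same monodromy as a rigid model $X$, then $X'$ is
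isomorphic to $X$.}

\ihead{Remark.}
A fiber $IV$ or $II^*$ gives a double zero of $J$, which never occurs for the
covering $\Gamma\backslash\HH\to PSL(2,\ZZ)\backslash\HH$ defined by a subgroup
$\Gamma$. The dessin is then not that of the monodromy group. The proof uses
embedded arcs on the base instead.

\ihead{Proof.}
{\it Step 1: $X'$ is rigid.}
The two models have the same fibers, so $J$ and $J'$ have the same degree $d$.
Let $n_1$, $n_2$, $n_3$ count the fibers of types $\{II,IV^*\}$, $\{IV,II^*\}$,
$\{III,III^*\}$, and let $n_\infty$ count the poles. For either model, the
number $\nu$ of points over $0,1,\infty$ satisfies
\begin{equation}
d+2\ \le\ \nu\ \le\ n_\infty+n_1+n_2+n_3+\frac{d-n_1-2n_2}{3}+\frac{d-n_3}{2}.
\end{equation}
The left inequality is Riemann--Hurwitz, with equality exactly when there are
no other critical values. The right one follows from the Appendix, with
equality exactly when the orders are at most 3 and 2. Both are equalities for
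$X$. The two bounds therefore coincide, and both are equalities for $X'$.

{\it Step 2: the dual arcs.}
Identify the two bases by the homeomorphism that matches the monodromies, and
puncture them at the singular fibers. Let $E$ be the preimage of the line
${\rm Re}\,J=\frac12$, and define $E'$ likewise from $J'$. The set $E$ consists of
$d$ disjoint arcs ending at poles, one across each $S$-wall. It cuts the base
into polygons whose corners are poles. Each polygon contains one black or white
vertex, and we give the polygon that color. Adjacent polygons have opposite
colors. Put $e=3$ for a black polygon and $e=2$ for a white one. The number $m$
of sides is the order of the vertex. Thus $m\le e$, and the vertex is a puncture
exactly when $m<e$.

The preimage of the same line in $\HH$ is a family of disjoint curves, which we
call {\em lines}. Each joins two distinct points of $\mathbb{Q}\cup\{\infty\}$.
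They cut $\HH$ into black triangles and white bigons, and the dual graph is a
tree.

Take an arc $\alpha$ of $E'$ and lift it to the universal cover of the punctured
base. Each end determines a parabolic monodromy. Let $x$ and $y$ be the fixed
points of these two matrices. They are the limits along the two ends of both
$\tau$ and $\tau'$. Using $\tau'$, we see that $x$ and $y$ are the ends of a line.
In particular $x\ne y$, so $\alpha$ cannot be shrunk into a pole.

{\it Step 3: $\alpha$ can be made disjoint from $E$.}
Isotope $\alpha$ so that it crosses $E$ as few times as possible. Then no segment
of $\alpha$ cuts off an unpunctured disc together with part of one side of a
polygon, even if the segment starts at a corner of that side. An innermost such
disc would allow us to remove a crossing; this is the bigon argument of
\cite[Sec.~1.2]{FM}. Suppose that some crossings remain. The image of the lift of
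$\alpha$ under $\tau$ then runs from $x$ to $y$ across lines $L_1,\dots,L_n$, with
$n\ge1$. We claim that
\begin{equation}
L_i\ne L_{i+1},\qquad x\mbox{ is not an end of }L_1,\qquad
y\mbox{ is not an end of }L_n .
\label{noback}
\end{equation}

For a segment in an unpunctured polygon this is clear, because $\tau$ maps the
polygon homeomorphically onto a region of $\HH$. For a punctured polygon,
parametrize the boundary by $\RR/m\ZZ$ with the corners at the integers. In the
universal cover of the polygon the boundary becomes $\RR$, and $\tau$ sends the
side $(j,j+1)$ to side number $j$ mod $e$ of a region of $\HH$. An embedded segment
between distinct boundary points has a lift disjoint from its translates. The
ends $s_1,s_2$ of the lift therefore obey
\begin{equation}
|s_1-s_2|<m\le e-1 .
\label{short}
\end{equation}
If both ends lie on sides with the same image in $\HH$, then
$\lfloor s_1\rfloor\equiv\lfloor s_2\rfloor$ mod $e$, and (\ref{short}) forces
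$\lfloor s_1\rfloor=\lfloor s_2\rfloor$. If $s_1=0$ is a corner whose image is an
end of the image of the side through $s_2$, then
$\lfloor s_2\rfloor\equiv0$ or $-1$ mod $e$, and (\ref{short}) forces
$\lfloor s_2\rfloor=0$ or $-1$. In both cases the segment cuts off an unpunctured
disc. This proves (\ref{noback}).

By (\ref{noback}) the path never backtracks in the dual tree, and $x$ and $y$ lie
strictly on opposite sides of $L_1$. The line from $x$ to $y$ must then cross
$L_1$, which is impossible. Hence $\alpha$ lies in one polygon of $E$.

{\it Step 4: $E$ and $E'$ are isotopic.}
An embedded arc between corners of one of our polygons, if it cannot be shrunk,
is isotopic to a side, with one exception. In a punctured bigon it may be a loop
from one corner around the puncture, which is a fiber $IV$ or $II^*$. Suppose
$\alpha$ is such a loop. Every arc of $E'$ inside it is parallel to it, so the
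polygon of $E'$ around the puncture is a monogon. But $J'$ has a double zero
there, a contradiction. Thus every arc of $E'$ is isotopic to an arc of $E$, and
the converse holds by symmetry.

Parallel arcs are separated by unpunctured bigons, which are white. Since colors
alternate, an isotopy class contains one or two arcs of $E$. Keep one arc from
each class. The resulting system is the same for $E$ and $E'$ up to ambient
isotopy \cite{FM}. The colors of its polygons are also the same: an unpunctured
one is black, and the color of a punctured one is fixed by the fiber type. A
class contains two arcs exactly when the polygons on both sides are black. So we
may assume that $E=E'$, colors included.

Each arc is mapped bijectively onto the line ${\rm Re}\,J=\frac12$, and each polygon
is a cyclic cover of a half plane. The map $\mu=J'^{-1}\circ J$, defined on each
arc, therefore extends over the polygons to a homeomorphism with $J'\circ\mu=J$.
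It is holomorphic, hence M\"obius, and it matches the fiber types. These types fix
the signs of all the letters, so $X\cong X'$ by (K).
\done

\section{Basic properties of words}

\subsection{Basic properties of general words}

The following rules are standard; compare \cite{Auroux,Zhang}.

\head{Lemma 1.}
{\it Let $X,Y$ be words and $M$ a letter.
\begin{itemize}
\item[(a)] $X\cdot Y\sim{}^{\pi(X)}Y\cdot X\sim Y\cdot{}^{\pi(Y)^{-1}}X$.
\item[(b)] $X\sim{}^{\pi(X)}X$. If $\pi(X\cdot Y)=1$, then $X\cdot Y\sim Y\cdot X$.
\item[(c)] If $M$ commutes with $\pi(X)$, then
$X\cdot M\sim M\cdot X\sim{}^MX\cdot M$.
\end{itemize}}

\ihead{Proof.}
For (a), pass the letters of one word across the other, one at a time. For (b),
bring the last letter of $X$ to the front, leaving the others unchanged. This
conjugates it by $\pi(X)$. Doing so for every letter gives the first claim, and
the second follows from the first and (a). Part (c) is (a) applied twice.
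\done

\subsection{Basic properties of tree words}

For a primitive vector $v\in\ZZ^2$, let $[v]$ be the matrix
\begin{equation}
[v]:\ w\mapsto w+\det(v,w)\,v .
\end{equation}
It is the monodromy of a single 7-brane. We have $[-v]=[v]$ and
$M[v]M^{-1}=[Mv]$, and $[(1,0)]=T=\mat1101$. A power $[v]^m$ always counts as one
letter, a fiber $I_m$.

Call $(a,b)$ a {\em frame} if $\det(b,a)=1$. Then $(a,a+b)$ and $(a+b,b)$ are
frames too, and
\begin{equation}
[a]b=b-a,\qquad [b]a=a+b,\qquad [a+b]a=2a+b,\qquad [a+b]b=-a .
\label{action}
\end{equation}

A {\em tree} will mean a rooted planar binary tree. It is either a single leaf
$\bullet$ or an ordered pair $A\wedge B$ of trees. The number of trees with $k$
leaves is the Catalan number $C_{k-1}=\frac1k\binom{2k-2}{k-1}$. Define
\begin{equation}
W_\bullet(a,b)=[a+b],\qquad
W_{A\wedge B}(a,b)=W_A(a,a+b)\cdot W_B(a+b,b).
\end{equation}
These are rooted versions of the words of Degtyarev's pseudo-trees \cite{Deg11}.
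Clearly ${}^MW_A(a,b)=W_A(Ma,Mb)$. By (\ref{action}) and induction,
$\pi(W_A(a,b))$ sends $b$ to $\pm a$. Lemma 1(a) therefore gives, for every $m$,
\begin{align}
W_A(a,b)\cdot[b]^m&\sim[a]^m\cdot W_A(a,b),\label{slide}\\
W_{A\wedge B}(a,b)\cdot[b]&\sim W_A(a,a+b)\cdot[b]\cdot W_B(a,b),\label{left}\\
[a]\cdot W_{A\wedge B}(a,b)&\sim W_A(a,b)\cdot[a]\cdot W_B(a+b,b).\label{right}
\end{align}

If $A$ has $k$ leaves, then
\begin{equation}
\pi(W_A(a,b))=(-[a]^{-5})^{k-1}[a+b],\qquad
\pi(W_A(a,a+b)\cdot[b])=(-1)^k[a]^{1-5k}.
\label{product}
\end{equation}
Indeed, (\ref{action}) gives $[2a+b][b]=-[a]^{-4}$, so the first formula implies
the second for the same tree. Taking products in (\ref{left}) and using
(\ref{slide}) then gives $\pi(W_{A\wedge B}(a,b))=(-[a]^{-5})^k\pi(W_B(a,b))$,
which proves the first formula by induction.

The next lemma is the main tool. It says that two extra letters erase the shape
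of a tree.

\head{Lemma 2.}
{\it Let $m$ be prime to $3$. If the trees $A$ and $B$ have the same number of
leaves, then
\[
W_A(a,b)\cdot[b]\cdot[b]^m\ \sim\ W_B(a,b)\cdot[b]\cdot[b]^m .
\]}

\ihead{Proof.}
Let $V=\bullet\wedge\bullet$. For a frame $(v,w)$, call
\begin{equation}
L(v,w)=W_V(v,v+w)\cdot[w]=[3v+w]\cdot[3v+2w]\cdot[w]
\end{equation}
a {\em triple at} $\pm v$.\footnote{This is the $\hat E_0$ configuration of
\cite{DHIZ}.} By (\ref{product}) its product is $[v]^{-9}$. Conjugation by $M$
turns it into a triple at $\pm Mv$. Since $v$ determines $w$ up to multiples of
$v$, any two triples at $\pm v$ are conjugate by a power of $[v]$. Note also that
\begin{equation}
[v]\cdot W_V(v+w,w)=[v]\cdot[2v+3w]\cdot[v+3w]=L(w,-v-3w)
\label{mirror}
\end{equation}
is a triple at $\pm w$.

We use induction on the number $k$ of leaves. For $k\le2$ there is only one tree.
For $k\ge3$, the tree $A$ has a subtree of the form $V\wedge D$ or $D\wedge V$.
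Replace this subtree by $D$, and call the result $A'$. In the first case
\[
W_A(a,b)=U_1\cdot W_{V\wedge D}(v,w)\cdot U_2,\qquad
W_{A'}(a,b)=U_1\cdot W_D(v,w)\cdot U_2,
\]
where $\pi(U_1)v=\pm a$ and $\pi(U_2)b=\pm w$. Move the letter $[b]$ to the left of
$U_2$, where it becomes $[w]$, and apply (\ref{left}). This gives
$U_1\cdot L(v,w)\cdot W_D(v,w)\cdot U_2$. In the second case, move the letter
further to the left by (\ref{slide}), and apply (\ref{right}) and (\ref{mirror}).
This gives $U_1\cdot W_D(v,w)\cdot L(w,-v-3w)\cdot U_2$.

In either case, now move the triple to the far left, leaving the other letters
unchanged. It becomes a triple $L'$ at $\pm a$. By (\ref{slide}),
\[
W_A(a,b)\cdot[b]\cdot[b]^m\ \sim\ L'\cdot[a]^m\cdot W_{A'}(a,b).
\]
Lemma 1(b) lets us conjugate $L'$ by $[a]^9$, and Lemma 1(c) lets us conjugate it
by $[a]^m$. As $m$ and $9$ are coprime, we may replace $L'$ by $L(a,b)$. Reading
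(\ref{slide}) and (\ref{left}) backwards, we obtain
\[
W_A(a,b)\cdot[b]\cdot[b]^m\ \sim\ W_V(a,a+b)\cdot W_{A'}(a+b,b)\cdot[b]\cdot[b]^m .
\]
The same holds for $B$ with some tree $B'$. Both $A'$ and $B'$ have $k-2$ leaves,
so the induction hypothesis in the frame $(a+b,b)$ completes the proof.
\done

\section{Different dessins with the same monodromy}

\subsection{Example: two families of K3 surfaces}

We begin with a case that can be solved by equations. Let
\begin{equation}
p=z^2+\alpha z+\beta,\qquad r=z^2+\gamma z+\delta,
\end{equation}
and let $q,s$ be quadratic polynomials such that
\begin{equation}
p^2q-r^2s=z^3 .
\label{K3eq}
\end{equation}
Put
\begin{equation}
f=-3p^2qs,\qquad g=2p^2qs^2r .
\label{K3fg}
\end{equation}
Then $\Delta=-108\,p^4q^2s^3z^3$ and $J=p^2q/z^3$. If the roots of $zpqs$ are
distinct, this is a K3 surface. It has fibers $I_3$ at $z=0,\infty$, and fibers
$IV$, $III$, $II$ at the roots of $p$, $s$, $q$, respectively. The nonabelian gauge
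algebra is $su(3)^4\oplus su(2)^2$.

\head{Theorem 2.}
{\it The models with singular fibers $2I_3+2IV+2III+2II$ form exactly two
deformation classes. They are given by (\ref{K3eq}) and (\ref{K3fg}) with
$\beta=\delta$ and with $\Phi=0$, respectively, where
\begin{equation}
\Phi=(\beta^2+10\beta\delta+\delta^2)\alpha\gamma
-3(\beta+\delta)(\delta\alpha^2+\beta\gamma^2)+(\beta+\delta)(\beta-\delta)^2 .
\end{equation}
The two classes have the same monodromy.}

\ihead{Proof.}
{\it The equations.}
Given such a model, place the two $I_3$ fibers at $0$ and $\infty$. The orders of
vanishing in the Appendix force the form (\ref{K3fg}) with $p$ and $r$ monic. The
remaining factor $p^2q-r^2s$ of $\Delta$ is then a multiple of $z^3$, and a
rescaling of $(f,g)$ gives (\ref{K3eq}). Here $\beta\delta\neq0$, so $p$ and $r$ are
coprime by (\ref{K3eq}). Hence their resultant
\[
R=(\beta-\delta)^2+(\alpha-\gamma)(\alpha\delta-\beta\gamma)
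\]
is nonzero.

For $R\neq0$, the partial fraction decomposition $z^3/(p^2r^2)=q/r^2-s/p^2$ gives a
unique solution of (\ref{K3eq}) with $\deg q,\deg s\le3$. The coefficients of $z^3$
in $q$ and in $s$ are equal. Their common value is the sum of the residues of
$z^3/(p^2r^2)$ at the roots of $r$. The corresponding sum for $z/(pr)$ is
$(\beta-\delta)/R$. So $\deg q,\deg s\le2$ exactly when
\begin{equation}
0=\partial_\alpha\partial_\gamma\frac{\beta-\delta}{R}
=(\beta-\delta)\frac{2\,\partial_\alpha R\,\partial_\gamma R
-R\,\partial_\alpha\partial_\gamma R}{R^3}
=\frac{(\beta-\delta)\,\Phi}{R^3}.
\end{equation}
All the other conditions on $(\alpha,\beta,\gamma,\delta)$ are Zariski open.

The polynomial $\Phi$ is irreducible. Indeed, over $\CC(\beta,\delta)$ it is a
nonzero constant plus a quadratic form in $\alpha,\gamma$ with nonzero discriminant
$(\beta-\delta)^2(\beta^2-14\beta\delta+\delta^2)$, and its coefficients have no
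common factor. Each of the two loci is thus open in an irreducible hypersurface,
and so is connected if it is nonempty. On $\beta=\delta$ we have
$\Phi=-6\beta R\ne0$, so the loci are disjoint closed subsets of the parameter
space. The normalization above can be made continuously along a deformation, and
the remaining changes $z\to\lambda z^{\pm1}$ preserve the condition $\beta=\delta$.
No deformation therefore joins the two loci. It remains to find one model in each,
with the same monodromy.

{\it A rational surface.}
Use (\ref{K3fg}) with the linear polynomials $p=u$, $q=\frac{27}4(1-u)$, $r=3u-2$
and $s=-\frac14(3u+1)$, which satisfy $p^2q-r^2s=1$. We get a rational model with
fibers $I_3+IV+III+II$ and
\[
J_1(u)=\tfrac{27}{4}u^2(1-u).
\]
Let $Y$ be its word, and let $\Gamma\subset PSL(2,\ZZ)$ be its monodromy group. The
cubic $J_1$ factors through the modular curve of $\Gamma$, so $\Gamma$ has index 1
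or 3. If the index were 3, then $J_1$ would be the modular covering itself, whose
zeros have order 1 or 3. But $J_1$ has a double zero. So the index is 1. The letter
of type $III$ has square $-1$, and hence the letters of $Y$ generate $SL(2,\ZZ)$.

{\it Gluing two copies.}
Take a short segment $\sigma$ of the $J$-plane away from $0,1,\infty$, with lifts
$\sigma_1,\sigma_2,\sigma_3$ to the $u$-sphere. Slit one copy of the sphere along
$\sigma_1$ and another along $\sigma_j$, and glue them crosswise. The result is a
Riemann sphere with a function $J$ of degree 6. Near the slits both fibrations are
pulled back from one family over a neighborhood of $\sigma$, so they glue too. We
obtain a model $X_j$ with the required fibers. Its word is $Y\cdot{}^MY$ for some
$M\in SL(2,\ZZ)$.

The second block has product 1. By Lemma 1(c) it can be moved next to any letter of
$Y$, conjugated by that letter or its inverse, and moved back. This is the argument
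of \cite[Lemma 6]{Auroux}. Since these letters generate $SL(2,\ZZ)$, we get
$Y\cdot{}^MY\sim Y\cdot Y$. Thus $X_1$ and $X_2$ have the same monodromy.

For $X_1$, exchanging the two copies is an involution $z\to c/z$. It exchanges the
roots of $p$, and also those of $r$. Hence $\beta=c=\delta$.

Suppose that $\beta=\delta$ for $X_2$ as well. The uniqueness of $q$ and $s$ then
shows that $J$ is invariant under $z\to\beta/z$. The two ends of the slit are the
only critical points of $J$ over the two ends of $\sigma$, so this involution fixes
them. It therefore preserves the gluing circle, which is the component of
$J^{-1}(\sigma)$ through these points. It exchanges the two sides of the circle,
because it exchanges the poles. We obtain an isomorphism
$\PP^1\setminus\sigma_1\to\PP^1\setminus\sigma_2$ that preserves $J_1$. Near the slit
it is a branch of $J_1^{-1}\circ J_1$, so it extends to a M\"obius map taking
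$\sigma_1$ to $\sigma_2$. But a M\"obius map preserving $J_1$ fixes $u=0,1,\infty$ and
is the identity. This contradiction shows that $X_2$ lies on $\Phi=0$.
\done

\subsection{The general construction}

\head{Theorem 3.}
{\it Let $k\ge2$ and $k\not\equiv1$ mod $3$. For each of the two lists of fibers
\begin{align}
&I_{10k+2}+(2k+2)I_1+2IV &&(\chi=k+1),\label{list1}\\
&I_{10k+2}+(2k+2)I_1+2II^* &&(\chi=k+2),\label{list2}
\end{align}
there are $C_{k-1}=\frac1k\binom{2k-2}{k-1}$ distinct deformation classes that all
have the same monodromy. Each class has one modulus.}

\ihead{Remark.}
The dessins of these models are double covers of rigid dessins $D_A$, one for each
tree $A$ with $k$ leaves. We will see that a deformation cannot change $D_A$, whereas
Hurwitz moves can change $A$ at will.

\ihead{Proof.}
{\it Step 1: the models.}
Fix the frame $a=(1,0)$, $b=(0,-1)$, so that $[a]=T$. Let
\begin{equation}
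Q=\mat{-1}{1}{-1}{0}:\qquad Qa=b-a,\quad Qb=-a .
\end{equation}
The matrix $Q$ is of type $IV$, and $-Q$ is of type $II^*$. It rotates $\HH$ by
$+4\pi/3$ about $\tau_0=e^{i\pi/3}$. We identify a vector $(x,y)$ with the boundary
point $x/y$ of $\HH$. Then $a$, $b$, $b-a$ are $\infty$, $0$, $1$.

Let $A$ be a tree with $k$ leaves. In $W_A(a,b)$ the leaves carry consecutive frames
$(v_{i-1},v_i)$, $i=1,\dots,k$, with $v_0=a$ and $v_k=b$. Add one more frame by setting
$v_{k+1}=b-a$, and put $w_i=v_{i-1}+v_i$. Consider the geodesic polygon in $\HH$ with
vertices
\[
v_0,\ w_1,\ v_1,\ w_2,\ \dots,\ w_{k+1},\ v_{k+1},\ \tau_0 .
\]
It consists of $2k$ triangles of the Farey tessellation and two thirds of the triangle
$(\infty,0,1)$. Its angle at $\tau_0$ is $4\pi/3$. Glue the side $(w_i,v_i)$ to
$(w_i,v_{i-1})$ by $[w_i]$, and the side $(\tau_0,v_0)$ to $(\tau_0,v_{k+1})$ by $Q$.
After the cusps are filled in we have a sphere, and the modular function descends to a
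rational function $J_A(u)$ of degree $6k+2$.

Choose $u$ so that $\tau_0$ is $u=0$ and the common image of the $v_i$ is $u=\infty$.
The function $J_A$ has simple poles at the $k+1$ points $w_i$, and so a pole of order
$5k+1$ at $\infty$. It has a double zero at $u=0$. Its other zeros are triple, the zeros
of $J_A-1$ are double, and there are no further critical points.

Let $D_A$ be the graph of its $S$-walls, which is dual to the Farey triangles. It is the
tree $A$ with a loop at each leaf, joined at the root through a bivalent black vertex to
one more loop. Removing this unique bivalent black vertex recovers $A$ as a rooted planar
tree.

The glued sides are branch cuts ending at $u=\infty$. The gluing matrices are the
counterclockwise monodromies around their other ends. In the order in which they occur
around $u=\infty$, they form the word
\begin{equation}
Y_A=W_A(a,b)\cdot[2b-a]\cdot Q .
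\end{equation}
Acting on $a$ and $b$, one finds $[a+b][2b-a]Q=[a]^{-6}$. So (\ref{product}) gives
$\pi(Y_A)=(-1)^{k-1}[a]^{-5k-1}$.

Now set
\begin{equation}
J(z)=J_A(z^2+t),
\label{cover}
\end{equation}
with $t$ generic. Take $u=t$ as the base point. The loops of $Y_A$ lift to two
consecutive sets of loops based at $z=0$. With $m=10k+2$, the word
\begin{equation}
Y_A\cdot Y_A\cdot[a]^m
\end{equation}
has product 1 and lifts the monodromy of (\ref{cover}). By (K) it defines a model $X_A$
with the fibers (\ref{list1}). Replacing both letters $Q$ by $-Q$ gives (\ref{list2}).
This sign does not affect the rest of the proof.

{\it Step 2: all the $X_A$ have the same monodromy.}
For trees $A$ and $B$ with $k$ leaves, put $F(A,B)=Y_A\cdot Y_B\cdot[a]^m$. Move the first
$Q$ to the right until it meets the second, conjugating the letters it passes. Since
$Q(2b-a)=-(a+b)$, we get
\[
F(A,B)\sim W_A(a,b)\cdot[2b-a]\cdot W_B(b-a,-a)\cdot Z\cdot[a]^m,
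\qquad Z=[a+b]\cdot Q\cdot Q .
\]
The product $\pi(Z)$ fixes $a$ and sends $b$ to $3a+b$, so it equals $[a]^{-3}$. By Lemma
1(c) and (b), we may move $Z$ past $[a]^m$ and then to the front. There we use
$Z\sim Q'\cdot Q'\cdot[a+b]$, where $Q'=[a+b]Q[a+b]^{-1}$.

Write $A=A_1\wedge A_2$, which is possible as $k\ge2$. By Lemma 1(a),
\[
[a+b]\cdot W_{A_1}(a,a+b)\sim W_{A_1}(2a+b,a+b)\cdot[a+b].
\]
The letter $[a+b]$ is now followed by three tree words, in the consecutive frames
$(a+b,b)$, $(b,b-a)$ and $(b-a,-a)$. By (\ref{slide}) it passes through all three and
emerges as $[a]$. Therefore
\begin{equation}
F(A,B)\sim Q'\cdot Q'\cdot W_{A_1}(2a+b,a+b)\cdot W_{A_2}(a+b,b)\cdot[2b-a]
\cdot W_B(b-a,-a)\cdot[a]\cdot[a]^m .
\end{equation}
Since $k\not\equiv1$ mod 3, the number $m$ is prime to 3. Lemma 2 applies to the last
three factors, and shows that the Hurwitz class of $F(A,B)$ does not depend on $B$. Lemma
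1(c) and (b) also give $F(A,B)\sim F(B,A)$. Hence
\[
F(A,A)\sim F(A,B)\sim F(B,A)\sim F(B,B).
\]

{\it Step 3: every deformation of $X_A$ is a double cover of $D_A$.}
Let $J_s$ be the $J$-function along a deformation of $X_A$. We show that the condition
\begin{equation}
J_s=J_A\circ K_s\quad\mbox{for some rational function $K_s$ of degree 2}
\label{factor}
\end{equation}
is both closed and open in $s$.

For closedness, let $s_n\to s$, and write $K_{s_n}$ as a ratio of two binary quadratic
forms. After rescaling and passing to a subsequence, the pair converges to a nonzero pair.
Substituting this pair into $J_A$ gives the numerator and denominator of $J_s$. These have
no common zero, because the degree is constant. So the limiting pair has none either, and
it defines $K_s$.

For openness, suppose that (\ref{factor}) holds at $s_0$. The two fibers $IV$ or $II^*$
are the two preimages of $u=0$, since the other zeros of $J_{s_0}$ have order divisible by
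3. Near a critical point of $J_A$, choose a coordinate $\xi$ in which $J_A$, $J_A-1$ or
$1/J_A$ equals $\xi^e$. On a small disc around a preimage of this point, solving
(\ref{factor}) means extracting an $e$-th root of $J_s$, $J_s-1$ or $1/J_s$. For $s$ near
$s_0$ the root exists in each case:
\begin{itemize}
\item At a smooth fiber, $\Delta$ has no zero on the disc, and (\ref{J}) provides the cube
root or the square root.
\item At a pole, the disc contains a single pole, whose order is unchanged.
\item At a fiber $IV$ or $II^*$, Rouch\'e's theorem shows that $J_s$ has two zeros in the
disc, counted with multiplicity. Both lie at the singular fiber, so there is a square root.
\end{itemize}
Choose the root close to $\xi\circ K_{s_0}$. Elsewhere use the local inverse of $J_A$ that is
close to $K_{s_0}$. These local solutions agree on overlaps by uniqueness of lifting, and they
define $K_s$.

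Thus (\ref{factor}) holds on the whole deformation class. Place the fiber $I_{10k+2}$ at
$z=\infty$. Then $K_s$ must be a quadratic polynomial, which an affine change of $z$ brings
to the form $z^2+t$. So the class has the single modulus $t$.

{\it Step 4: the classes are distinct.}
If $X_A$ and $X_B$ are deformation equivalent, then $J=J_A\circ K=J_B\circ K'$ for quadratic
polynomials $K$ and $K'$. The function $J$ is invariant under the corresponding involutions
$z\to c-z$ and $z\to c'-z$. A nonconstant rational function is not invariant under a nonzero
translation, so $c=c'$. Hence $K'=\lambda K+\mu$ and $J_A(u)=J_B(\lambda u+\mu)$. This
identifies $D_A$ with $D_B$, preserving the orientation, and so $A=B$.
\done

\ihead{Remark.}
The classes of (\ref{list2}) stay distinct under the wider deformations that preserve only the
singularities $E_8+E_8+A_{10k+1}$. The one new possibility is that two fibers $I_1$ merge into a
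fiber $II$. Put the $II^*$ fibers at $z=\pm1$ and $I_{10k+2}$ at $\infty$. Until the first merger
we have $J=J_A(\lambda(z^2-1))$, and the $I_1$ fibers lie at $z^2=1+u_i/\lambda$, where the $u_i$ are
the finite poles of $J_A$. They must stay away from $\pm1$ and $\infty$, so $\lambda$ stays in a
compact subset of $\CC^*$. The limit of $J$ then has full degree, whereas a fiber $II$ would lower
the degree by 2.

\ihead{Remark.}
Hurwitz moves preserve the group generated by the letters. By Step 2, the rigid functions $J_A$ with
$k$ leaves therefore all have the same monodromy group in $PSL(2,\ZZ)$. So in Theorem 1 the dessin
cannot be recovered from this group alone.

\subsection{Exponential growth as the true order}

We can now prove (\ref{growth}). For $\chi\ge3$, apply Theorem 3 with $k=\chi-1$ if $\chi\not\equiv2$
mod 3, and with $k=\chi-2$ otherwise. This gives $N(\chi)\ge C_{\chi-3}$, and Stirling's formula gives
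the lower bound.

For the upper bound we count dessins, in the manner of \cite{Orevkov,Deg09}. If $J$ is constant, then
$f=0$, or $g=0$, or $(f,g)=(c_1h^2,c_2h^3)$ for a section $h$ with simple zeros. In each case the list
of fibers determines the deformation class.

Now let $J$ have degree $d$, with $1\le d\le12\chi$. The positions of the $I_0^*$ fibers can be varied
freely, so only their number matters. Move all critical values onto the real axis by an isotopy of the
$J$-sphere that fixes $0,1,\infty$. By the Riemann existence theorem and (D), this is a deformation.
Every cell of the dessin is now mapped homeomorphically onto a half plane, so the dessin is a connected
planar map. Take as vertices the points over $0,1,\infty$ and the other critical points. The number of
edges is the sum of the local degrees at the vertices, which is at most $3d+2(2d-2)<84\chi$.

Label each cell by the sign of ${\rm Im}\,J$. Label each vertex by $0$, $1$, $\infty$ or ``other'', and
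record which vertices carry a starred fiber other than $I_0^*$. Two functions with the same labeled map
differ only in their real values at the ``other'' vertices. These values lie in prescribed intervals and
are constrained only by strict inequalities along the edges, so they form a convex set. Interpolating them
and regluing the half planes gives a deformation, again by (D). The labeled map thus determines the class.
There are at most $12^n$ planar maps with $n$ edges \cite{Tutte}, each with at most ${\rm const}^n$
labelings. This proves the upper bound.

\section{Conclusions}

The dessin on the base was introduced in \cite{FKMT} as a convenient way to compute 7-brane monodromies. We
have found that it contains information which the monodromies do not. For rigid models the two descriptions
are equivalent, for all fiber types. With one modulus they can differ by an exponential factor, and no faster
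growth is possible. The extra information in these examples is visible in the drawing: the dessin covers a
smaller rigid dessin, and no deformation can change that quotient.

Among our examples only those with $\chi=2$ are Calabi--Yau. They show that a list of stacks and
$(p,q)$-charges does not always single out a connected family of eight-dimensional backgrounds with given
Kodaira fibers. We do not claim that these two K3 families stay separate when the fiber types may change at
fixed gauge algebra. We have proved the corresponding statement only for the series (\ref{list2}).

All our examples have two fibers of type $IV$ or $II^*$, and we have not treated non-rigid models with fewer.
Nor have we determined the exact exponential rate of $N(\chi)$. It would also be interesting to know how the
two K3 families are distinguished in the heterotic dual.

\section*{Appendix}

\begin{table}[ht]
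\caption{Kodaira fibers, the behavior of $J$, and the monodromy up to conjugation. Here $n\ge1$.}
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Fiber & ord$(f)$ & ord$(g)$ & ord$(\Delta)$ & Behavior of $J$ & Monodromy\\
\hline
$I_n$ & $0$ & $0$ & $n$ & pole of order $n$ & $T^n$\\
$I_n^*$ & $2$ & $3$ & $n+6$ & pole of order $n$ & $-T^n$\\
$I_0^*$ & $\ge2$ & $\ge3$ & $6$ & as at a smooth fiber & $-1$\\
$II$ & $\ge1$ & $1$ & $2$ & ord$(J)\equiv1$ mod 3 & $\mat{1}{1}{-1}{0}$\\
$IV^*$ & $\ge3$ & $4$ & $8$ & ord$(J)\equiv1$ mod 3 & $\mat{-1}{-1}{1}{0}$\\
$IV$ & $\ge2$ & $2$ & $4$ & ord$(J)\equiv2$ mod 3 & $\mat{0}{1}{-1}{-1}$\\
$II^*$ & $\ge4$ & $5$ & $10$ & ord$(J)\equiv2$ mod 3 & $\mat{0}{-1}{1}{1}$\\
$III$ & $1$ & $\ge2$ & $3$ & ord$(J-1)$ odd & $\mat{0}{1}{-1}{0}$\\
$III^*$ & $3$ & $\ge5$ & $9$ & ord$(J-1)$ odd & $\mat{0}{-1}{1}{0}$\\
\hline
\end{tabular}
\end{table}

\end{document}
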